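\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key lemma}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Str}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Conformal images and limits of random curves]{A short proof that
conformal images commute with limits of planar random curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider random chordal curves that satisfy the crossing condition of
Kemppainen and Smirnov, in a converging sequence of possibly very rough domains.
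Karrila proved that these curves and their conformal images in the unit disc
are jointly precompact, and that in any subsequential limit the two curves are
still conformal images of each other. We give a short proof of this theorem,
which also dispenses with the boundedness of the limit domain. In an infinite
strip, the crossing condition gives a hitting estimate that is uniform along
the whole boundary. The mean value inequality and Fubini's theorem then show
that pushing the curves into a narrower strip hardly moves their images, and on
the narrower strip the conformal maps converge uniformly.

\medskip\noindent
\textbf{MSC classes:} Primary: 60D05; Secondary: 60J67, 30C35.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

To prove that a lattice interface converges to a Schramm--Loewner evolution
(SLE), one usually maps the interface $\gamma^{(n)}$ from its domain
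$\Lambda_n$ to the unit disc $\D$ by a conformal map $\varphi_n$. A bound on
crossing probabilities makes the images $\gamma^{(n)}_\D$ precompact, by the
work of Kemppainen and Smirnov~\cite{KS}, which builds on that of Aizenman and
Burchard~\cite{AB}. The limit $\gamma_\D$ is then identified through its
driving function. It remains to return to the original domains, that is, to
show that
\[
\gamma^{(n)}_\D \to \gamma_\D
\qquad \Longrightarrow \qquad
\varphi_n^{-1}(\gamma^{(n)}_\D) \to \varphi^{-1}(\gamma_\D).
\]
The trouble is that $\gamma_\D$ may touch $\partial\D$, whereas $\varphi_n^{-1}$
converges only inside $\D$, to a map $\varphi^{-1}$ that may have no continuous
extension to the boundary.

Karrila~\cite[Theorem~4.2]{Kar} established this implication under very weak
assumptions on the domains. His result is Theorem~\ref{thm:main} below, and his
proof is the only one that we know of. It confines conformal rays to fjords by
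harmonic measure estimates, constructs a system of fjords from a grid, and
excludes deep visits to them by~\cite[Lemma~3.14]{KS}. Precompactness is proved
separately from~\cite[Corollary~1.8]{KS}, and a further topological argument
produces the radial limits along $\gamma_\D$. The proof in this note needs none
of these steps. Apart from textbook facts, we quote only the precompactness in
the disc from~\cite{KS}, which is also the starting point of~\cite{Kar}, and we
use it only to extract a subsequence.

\subsection{The method and its sources}

We keep from~\cite{Kar} the plan of projecting the curves away from the
boundary before passing to the limit. To bound the error, we weigh the area
integral of the conformal map against the probability of approaching a boundary
point. This idea comes from Garban, Rohde and Schramm~\cite{GRS}, who used it,
with a lemma adapted from Koskela and Rohde~\cite{KR}, to show that
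$\mathrm{SLE}(\kappa)$, $\kappa<8$, is continuous away from its end points in
any fixed simply-connected domain. It is also akin to Beurling's theorem on the
radial variation of functions with a finite Dirichlet integral~\cite{Beu}.

What we add is a first-moment form of this idea, set in a strip
(Key lemma~\ref{lem:key}). The resulting bound depends on the conformal map only
through the area of its image, so it applies to all the approximating domains
and to their limit at once. It covers the whole curve, because the marked points
of the strip are at infinity. What is left of the end points is then a
deterministic question, which the classical length--area
method~\cite[Chapter~4]{Ahl} settles (Lemma~\ref{lem:unif}).

\section{Preliminaries}

\subsection{Conformal structures}

We write $B(z,r)$ for an open Euclidean disc,
$A(z,r,R)=B(z,R)\setminus\overline{B(z,r)}$, and $dA$ for the area measure. A
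conformal map $\varphi:\Lambda\to\D$ identifies the prime ends of $\Lambda$ with
the points of $\partial\D$; see~\cite[Chapter~2]{Pom}. The \emph{radial limit}
of $\varphi^{-1}$ at $\xi\in\partial\D$ is
$\lim_{t\downarrow0}\varphi^{-1}((1-t)\xi)$, if this exists in $\C$. A marked
prime end and its radial limit are denoted by the same letter.

Our reference domain is the strip
\[
\Str=\{z\in\C : |\im z|<1\}.
\]
Let $\partial\Str$ be the union of its two boundary lines, and
$\overline{\Str}=\Str\cup\partial\Str\cup\{\pm\infty\}$. The conformal map
$\theta(z)=\tanh(\pi z/4)$ of $\Str$ onto $\D$ extends to a bijection
$\overline{\Str}\to\overline{\D}$ with $\theta(\pm\infty)=\pm1$, through which
we regard $\overline{\Str}$ as a compact metric space. For $0<\eps\le1/2$, define
the continuous \emph{vertical projection}
$P_\eps:\overline{\Str}\to\overline{\Str}$ by
\[
P_\eps(x+iy)=x+i\,\mathrm{sgn}(y)\min\{|y|,1-\eps\},
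\qquad P_\eps(\pm\infty)=\pm\infty .
\]

Let $g$ be a conformal map on $\Str$ with
$\Area(g(\Str))=\int_\Str|g'|^2\,dA\le M$. By the mean value inequality,
\begin{equation}\label{eq:mean}
|g'(z)|^2\le\frac{1}{s^2}\int_{B(z,s)}|g'|^2\,dA\le\frac{M}{s^2}
\qquad\text{whenever } s>0 \text{ and } |\im z|\le 1-s .
\end{equation}
One consequence is that radial limits can be computed vertically.

\begin{lem}\label{lem:radial}
For $g$ as above and $p\in\partial\Str$, the radial limit of $g\circ\theta^{-1}$
at $\theta(p)$ exists if and only if $\lim_{s\downarrow0}g(P_sp)$ does, and the
two are then equal.
\end{lem}

\begin{proof}
Since $\theta$ is conformal in a neighbourhood of $p$, the point
$z_t=\theta^{-1}((1-t)\theta(p))$ satisfies $z_t=P_{ct}\,p+O(t^2)$ as
$t\downarrow0$, where $c=1/|\theta'(p)|$. By~\eqref{eq:mean}, $|g'|=O(1/t)$ on
the segment between $z_t$ and $P_{ct}\,p$. Hence $g(z_t)-g(P_{ct}\,p)=O(t)$.
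\end{proof}

\subsection{Probability measures on spaces of curves}

For $Y=\C$, $\overline{\D}$ or $\overline{\Str}$, let $X(Y)$ be the space of
unparametrized curves in $Y$. Its metric $d$ is the infimum of the uniform
distance over increasing reparametrizations, and curves at distance zero are
identified. A curve and its trace are denoted by the same letter. By uniform
continuity, a continuous map $\overline{\Str}\to\C$ induces a continuous map
$X(\overline{\Str})\to X(\C)$.

A sequence of laws is \emph{precompact} if each of its subsequences has a weakly
convergent subsequence. We use two parts of the Portmanteau
theorem~\cite[Section~2]{Bil}: weak convergence $\mu_n\to\mu$ can be tested with
bounded Lipschitz functions, and it implies $\mu(U)\le\liminf_n\mu_n(U)$ for
open sets $U$.

\subsection{Loewner evolutions}

Let $\eta$ be a curve from $-\infty$ to $+\infty$ in $\overline{\Str}$ whose
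image in the upper half-plane generates a Loewner evolution, and parametrize it
by half-plane capacity. Let $H_t$ be the component of
$\Str\setminus\eta([0,t])$ adjacent to $+\infty$. We need the standard facts
that $\eta$ is adapted to the filtration of its driving function and that
\begin{equation}\label{eq:future}
\eta([t,\infty))\subset\overline{H_t}\qquad\text{for all }t\ge0.
\end{equation}
(On a time interval after $t$ spent outside $\overline{H_t}$, the capacity would
not grow.)

\section{The main result}

\subsection{Setup}\label{subsec:setup}

We work in the setting of~\cite[Section~4.1]{Kar}. For each $n$, we are given a
simply-connected domain $\Lambda_n$, distinct prime ends $a_n,b_n$ having radial
limits, and a conformal map $\varphi_n:(\Lambda_n;a_n,b_n)\to(\D;-1,1)$. We are
also given random curves $\gamma^{(n)}_\D\in X(\overline{\D})$ and
$\gamma^{(n)}\in X(\C)$. Almost surely, $\gamma^{(n)}_\D$ runs from $-1$ to $1$
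and generates a Loewner evolution with a continuous driving function, and
$\gamma^{(n)}=\varphi_n^{-1}(\gamma^{(n)}_\D)$, the values of $\varphi_n^{-1}$
on $\partial\D$ being radial limits. Let $(\mathcal F^{(n)}_t)_{t\ge0}$ be the
right-continuous filtration of the driving function. We write $\PR$ and $\EX$
regardless of the probability space, and set
\[
\eta_n=\theta^{-1}(\gamma^{(n)}_\D)\in X(\overline{\Str}).
\]

\subsection{Kemppainen and Smirnov's theorem}

A \emph{boundary quad} of a simply-connected domain $H$ is a topological
quadrilateral $Q\subset H$ with two opposite sides that are cross cuts of $H$
and two that are arcs (of prime ends) on its boundary. Its \emph{modulus} is the
extremal distance in $Q$ between the cross cuts, and a \emph{crossing} is a
curve in $\overline Q$ from one of these two sides to the other. The hypothesis
of~\cite{KS,Kar} has two equivalent forms, called (C) and (G), and we only use
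the first. It involves only conformally invariant notions, so it reads the same
for $\gamma^{(n)}$ in $\Lambda_n$ as for $\eta_n$ in $\Str$.

\medskip\noindent
\textbf{Condition (C).} For every $\eps>0$ there is $m>0$ with the following
property, for all $n$ and all finite stopping times $\tau$. If $Q$ is a boundary
quad of $H_\tau$ with modulus at least $m$ that does not disconnect the tip
$\eta_n(\tau)$ from $+\infty$ in $H_\tau$, then almost surely
\[
\PR\big[\eta_n\text{ crosses $Q$ after time $\tau$}\;\big|\;
\mathcal F^{(n)}_\tau\big]\le\eps .
\]

\begin{thm}[{\cite[Theorem~1.5 and Section~1.4]{KS}}]\label{thm:KS}
Under Condition (C), the laws of $\gamma^{(n)}_\D$ on $X(\overline{\D})$ are
precompact.
\end{thm}

\subsection{Karrila's theorem}

Let $\Lambda$ be a simply-connected domain, $a,b$ distinct prime ends having
radial limits, and $\varphi:(\Lambda;a,b)\to(\D;-1,1)$ a conformal map. We
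assume the following.
\begin{itemize}
\item[(i)] There is $M>0$ such that $\Area(\Lambda_n)\le M$ for all $n$.
\item[(ii)] $\varphi_n^{-1}\to\varphi^{-1}$ uniformly on compact subsets of $\D$.
\item[(iii)] $a_n\to a$ in $\C$, and for every small $r>0$ there is
$w\in\Lambda$ such that, for all large $n$, some path in
$\Lambda_n\cap\overline{B(a,r)}$ starts at $w$ and tends to the prime end $a_n$.
The same holds for $b_n$ and $b$.
\end{itemize}
These follow from the assumptions of~\cite[Section~4.3]{Kar}. Indeed, (iii) is
the \emph{close approximation} property defined there, except that we do not
require $w$ to lie on a particular arc of $\partial B(a,r)$. We have also left
out the assumption that $\Lambda$ is bounded.

\begin{thm}[{cf.~\cite[Theorem~4.2]{Kar}}]\label{thm:main}
In the setup of Section~\ref{subsec:setup}, assume Condition (C) and
(i)--(iii). Then the laws of $(\gamma^{(n)}_\D,\gamma^{(n)})$ on
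$X(\overline{\D})\times X(\C)$ are precompact. If $(\gamma_\D,\gamma)$ is a
subsequential limit, then almost surely $\varphi^{-1}$ has a radial limit at
every point of $\gamma_\D\cap\partial\D$, the map so extended is continuous on
$\gamma_\D$, and
\[
\gamma=\varphi^{-1}(\gamma_\D).
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $f_n=\varphi_n^{-1}\circ\theta$ and $f=\varphi^{-1}\circ\theta$, where
$\varphi_n^{-1}$ and $\varphi^{-1}$ are extended by radial limits wherever these
exist. Thus $\gamma^{(n)}=f_n(\eta_n)$. We have $f(-\infty)=a$, $f(+\infty)=b$
and, by Lemma~\ref{lem:radial}, $f(z)=\lim_{s\downarrow0}f(P_sz)$ whenever either
side is defined, and likewise for $f_n$. The lemma applies to $f$ because
$\Area(\Lambda)=\int_\Str|f'|^2\,dA\le M$ by (i), (ii) and Fatou's lemma.

The proof rests on three lemmas, which are proved independently of each other
in Section~\ref{sec:lemmas}. The first extracts from Condition (C) what we need
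of it.

\begin{lem}\label{lem:hit}
There is $\alpha>0$ such that each of the curves $\eta=\eta_n$ satisfies
\begin{equation}\label{eq:hit}
\PR[\eta\cap B(p,s)\ne\emptyset]\le2s^\alpha
\qquad\text{for all }p\in\partial\Str\text{ and }s>0 .
\end{equation}
\end{lem}

The second bounds the effect of projecting a curve. For a conformal map $g$ on
$\Str$ and $\eta\in X(\overline{\Str})$, let
\[
\Delta_\eps(g,\eta)=\sup\big\{|g(P_sz)-g(P_{s'}z)| \;:\;
z\in\eta\setminus\{\pm\infty\},\ 0<s,s'\le\eps\big\}.
\]
This is non-decreasing in $\eps$, and lower semicontinuous, hence measurable, in
$\eta$.

\begin{keylem}\label{lem:key}
Let $g$ be a conformal map on $\Str$ with $\Area(g(\Str))\le M$, and let $\eta$
be any random curve in $\overline{\Str}$ satisfying~\eqref{eq:hit}. Then
\[
\EX[\Delta_\eps(g,\eta)]\le C\eps^{\alpha/2}
\qquad\text{for all }0<\eps\le1/2,
\]
where $C$ depends only on $M$ and $\alpha$.
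\end{keylem}

The third is deterministic.

\begin{lem}\label{lem:unif}
For each $0<\eps\le1/2$, the map $f\circ P_\eps$ is continuous on
$\overline{\Str}$, and $f_n\circ P_\eps\to f\circ P_\eps$ uniformly on
$\overline{\Str}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any subsequence along which $\eta_n\to\eta$ weakly. We claim that
$f(\eta)$ is a well-defined random curve and that, along the same subsequence,
\begin{equation}\label{eq:joint}
(\eta_n,f_n(\eta_n))\to(\eta,f(\eta))\qquad\text{weakly}.
\end{equation}

The curves that meet $B(p,s)$ form an open set, so $\eta$
inherits~\eqref{eq:hit} from $\eta_n$. By the Key lemma and monotonicity,
$\Delta_\eps(f,\eta)\to0$ almost surely as $\eps\downarrow0$. On this event, the
continuous maps $f\circ P_\eps$ are uniformly Cauchy on the trace of $\eta$.
Hence $f$ is defined and continuous on this trace, and the curve $f(\eta)$ is
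the limit of $f\circ P_\eps(\eta)$. In particular, it is a measurable function of
$\eta$.

Now let $h:X(\overline{\Str})\times X(\C)\to\R$ be bounded and $1$-Lipschitz in
each variable. Comparing the curves point by point, we get
\begin{align*}
d\big(f(\eta),f\circ P_\eps(\eta)\big)&\le\Delta_\eps(f,\eta),\\
d\big(f_n(\eta_n),f\circ P_\eps(\eta_n)\big)&\le\Delta_\eps(f_n,\eta_n)
+\sup\nolimits_{\overline{\Str}}|f_n\circ P_\eps-f\circ P_\eps| .
\end{align*}
The Key lemma therefore gives
\begin{align*}
\big|\EX[h(\eta_n,f_n(\eta_n))]-\EX[h(\eta,f(\eta))]\big|
\le{}&2C\eps^{\alpha/2}
+\sup\nolimits_{\overline{\Str}}|f_n\circ P_\eps-f\circ P_\eps|\\
&+\big|\EX[h(\eta_n,f\circ P_\eps(\eta_n))]-\EX[h(\eta,f\circ P_\eps(\eta))]\big| .
\end{align*}
For fixed $\eps$, the last two terms tend to zero by Lemma~\ref{lem:unif} and
the weak convergence $\eta_n\to\eta$. Letting $\eps\downarrow0$
proves~\eqref{eq:joint}. (This is the usual approximation argument
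of~\cite[Theorem~3.2]{Bil}.)

Precompactness follows from~\eqref{eq:joint} and Theorem~\ref{thm:KS}. If
$(\gamma_\D,\gamma)$ is a subsequential limit and $\eta=\theta^{-1}(\gamma_\D)$,
then $(\eta,\gamma)$ and $(\eta,f(\eta))$ have the same law
by~\eqref{eq:joint}. As $f(\eta)$ is a measurable function of $\eta$, this
forces $\gamma=f(\eta)=\varphi^{-1}(\gamma_\D)$ almost surely.
\end{proof}

\subsection{Parametrized curves}

No reparametrization was used in the comparisons above. So if the curves
$\gamma^{(n)}_\D$ are parametrized and converge weakly in the uniform norm, the
same proof gives~\eqref{eq:joint} in the uniform norm. For the capacity
parametrization, this is the extension given in~\cite[Theorem~4.6]{Kar}.

\section{Proofs of the three lemmas}\label{sec:lemmas}

\subsection{Boundary visits: proof of Lemma~\ref{lem:hit}}

We iterate Condition (C) over scales, as is done for the power-law bounds
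in~\cite[Section~2]{KS}. Take $m$ from Condition (C) with $\eps=1/2$, put
$q=\frac12e^{-\pi m}$, and define $\alpha>0$ by $q^\alpha=1/2$. Fix $n$ and
$p\in\partial\Str$. For $k\ge0$, let $\tau_k$ be the hitting time of
$\overline{B(p,q^k)}$ by $\eta_n$, and let
\[
D_k=\Str\cap B(p,q^k),\qquad Q_k=\Str\cap A(p,q^{k+1},q^k/2).
\]
The extremal distance between the two semicircles of the half-annulus $Q_k$ is
$\frac1\pi\log\frac1{2q}=m$.

Suppose that $\tau_k<\infty$. The half-disc $D_k$ is connected and has not been
visited by time $\tau_k$, so it is either disjoint from $H_{\tau_k}$ or
contained in it. In the first case $\tau_{k+1}=\infty$ by~\eqref{eq:future}. In
the second case $Q_k$ is a boundary quad of $H_{\tau_k}$. The set
$H_{\tau_k}\setminus\overline{B(p,q^k/2)}$ is then connected, since a path
entering the removed disc can be rerouted within the half-annulus
$D_k\setminus\overline{B(p,q^k/2)}$. This set contains neighbourhoods in
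$H_{\tau_k}$ of the tip and of $+\infty$, so $Q_k$ does not disconnect them.
Moreover, $\tau_{k+1}<\infty$ requires a crossing of $Q_k$ after time $\tau_k$.
Applying Condition (C) at the time $\tau_k\wedge T$ and letting $T\to\infty$, we
obtain
\[
\PR[\tau_{k+1}<\infty]\le\tfrac12\,\PR[\tau_k<\infty].
\]
For $q^{k+1}<s\le q^k$, the probability in~\eqref{eq:hit} is thus at most
$2^{-k}=2q^{(k+1)\alpha}\le2s^\alpha$. For $s>1$ there is nothing to prove.
\qed

\subsection{Vertical projections: proof of the Key lemma~\ref{lem:key}}

For $v\in\Str\setminus\R$, let $v^*$ be the point of $\partial\Str$ nearest to
$v$, and set
\[
Y_s=\int_\Str|g'(v)|^2\,\mathbf 1\{\eta\cap B(v^*,2s)\ne\emptyset\}\,dA(v).
\]
The indicator is that of an open set of triples $(\eta,v,s)$, so Fubini's
theorem applies, and~\eqref{eq:hit} gives $\EX[Y_s]\le2M(2s)^\alpha$.

Let $z\in\eta\setminus\{\pm\infty\}$. As $s$ increases in $(0,\eps]$, the point
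$P_sz$ rests at $z$ while $s\le1-|\im z|$, and afterwards moves at unit speed. In
the latter range, each $v\in B(P_sz,s)$ lies in the same half of the strip as
$z$, and both the real and the imaginary part of $z-v^*$ are less than $s$ in
absolute value. Hence $z\in B(v^*,2s)$, so the indicator equals one on all of
$B(P_sz,s)$, and~\eqref{eq:mean} yields $|g'(P_sz)|\le\sqrt{Y_s}/s$. This bound
does not depend on $z$. Integrating it over $s$ and using Jensen's inequality,
we conclude that
\[
\EX[\Delta_\eps(g,\eta)]
\le\EX\int_0^\eps\sqrt{Y_s}\,\frac{ds}{s}
\le\int_0^\eps\sqrt{2M(2s)^\alpha}\,\frac{ds}{s}
=\frac{2\sqrt{2M}}{\alpha}\,(2\eps)^{\alpha/2},
\]
as claimed. \qed

\subsection{The end points: proof of Lemma~\ref{lem:unif}}

It suffices to prove that for every $\ell>0$ there is $L>0$ such that, for all
large $n$,
\begin{equation}\label{eq:end}
|f_n(x+iy)-a|\le2\ell\qquad\text{for all }x\le-L\text{ and }|y|\le1-\eps .
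\end{equation}
Indeed, letting $n\to\infty$ then gives the same bound for $f$, and the same
argument applies at $+\infty$. So $f\circ P_\eps$ is continuous at $\pm\infty$,
and $|f_n\circ P_\eps-f\circ P_\eps|\le4\ell$ in fixed neighbourhoods of
$\pm\infty$ for all large $n$. The rest of $\overline{\Str}$ is mapped by
$P_\eps$ into a compact subset of $\Str$, where $f_n\to f$ uniformly by (ii).

To prove~\eqref{eq:end}, put $\delta=\eps\ell/\sqrt M$. Choose $r\in(0,\ell)$ so
small that (iii) applies and $\lambda:=\log(\ell/r)>4\pi/\delta$. Take $w$ from
(iii), and $L>0$ with $\re f^{-1}(w)>-L$. By Hurwitz's theorem,
$f_n^{-1}(w)\to f^{-1}(w)$. For large $n$, the preimage under $f_n$ of the path
in (iii) therefore runs from $\{\re z>-L\}$ to $-\infty$. Consequently, every
segment $I_x=\{x+iy:|y|<1\}$ with $x\le-L$ contains a point where $|f_n-a|\le r$.

Fix such an $n$, and let $E$ be the (relatively open) set of those $x\le-L$ for
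which $I_x$ also contains a point where $|f_n-a|>\ell$. Define on $\Str$
\[
\rho=\frac{|f_n'|}{|f_n-a|}\,\mathbf 1\{r<|f_n-a|<\ell\}.
\]
For $x\in E$, the function $\log|f_n-a|$ passes from $\log r$ to $\log\ell$
along $I_x$. Thus $\int_{I_x}\rho\,dy\ge\lambda$, and
$\int_{I_x}\rho^2\,dy\ge\lambda^2/2$ by the Cauchy--Schwarz inequality.
Integrating over $x\in E$ and changing variables by the injective map $f_n$, we
find that the Lebesgue measure of $E$ satisfies
\[
\frac{\lambda^2}{2}\,|E|\le\int_\Str\rho^2\,dA
\le\int_{A(a,r,\ell)}\frac{dA(v)}{|v-a|^2}=2\pi\lambda .
\]
Hence $|E|\le4\pi/\lambda<\delta$, so for every $x\le-L$ there is
$x'\in[x-\delta,x]\setminus E$. For $|y|\le1-\eps$, the bound~\eqref{eq:mean}
now gives
\[
|f_n(x+iy)-a|\le|f_n(x'+iy)-a|+\delta\sqrt M/\eps\le2\ell ,
\]
which is~\eqref{eq:end}. \qed

\begin{thebibliography}{GRS}

\bibitem[Ahl]{Ahl}
L.~V. Ahlfors,
\emph{Conformal invariants: topics in geometric function theory},
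McGraw-Hill, 1973.

\bibitem[AB]{AB}
M.~Aizenman and A.~Burchard,
H\"older regularity and dimension bounds for random curves,
\emph{Duke Math. J.} \textbf{99} (1999), 419--453.

\bibitem[Beu]{Beu}
A.~Beurling,
Ensembles exceptionnels,
\emph{Acta Math.} \textbf{72} (1940), 1--13.

\bibitem[Bil]{Bil}
P.~Billingsley,
\emph{Convergence of probability measures}, 2nd ed.,
Wiley, 1999.

\bibitem[GRS]{GRS}
C.~Garban, S.~Rohde and O.~Schramm,
Continuity of the SLE trace in simply connected domains,
\emph{Israel J. Math.} \textbf{187} (2012), 23--36; arXiv:0810.4327.

\bibitem[Kar]{Kar}
A.~M. Karrila,
Limits of conformal images and conformal images of limits for planar random
curves,
\emph{Enseign. Math. (2)} \textbf{70} (2024), 385--423; arXiv:1810.05608.
Numbering as in the arXiv version.

\bibitem[KS]{KS}
A.~Kemppainen and S.~Smirnov,
Random curves, scaling limits and Loewner evolutions,
\emph{Ann. Probab.} \textbf{45} (2017), 698--779; arXiv:1212.6215.

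\bibitem[KR]{KR}
P.~Koskela and S.~Rohde,
Hausdorff dimension and mean porosity,
\emph{Math. Ann.} \textbf{309} (1997), 593--609.

\bibitem[Pom]{Pom}
Ch.~Pommerenke,
\emph{Boundary behaviour of conformal maps},
Springer, 1992.

\end{thebibliography}

\end{document}
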